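\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}

\title{Probabilistic partial least squares from data summaries:\\ Exact risk, joint analysis and meta-analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large data sets are often reduced one at a time, per cohort or per type of measurement, after which only the summaries are combined. We determine exactly what this costs in the Probabilistic Partial Least Squares (PPLS) model, when the number of variables $p$ is proportional to the sample size. The summaries may be arbitrary functions of the data. If their length in bits is of larger order than $p$ and of smaller order than $p^2$, the minimax risk for a loading vector converges to $1/(1+s_1+\cdots+s_M)$, where $s_m$ is an explicit constant for cohort $m$. One eigenvector per cohort attains this limit. It follows that no such reduction of one data set, made without the other, improves on principal component analysis, even if the other data set and the true latent scores are supplied afterwards. Joint analysis is strictly better above its threshold. It also follows that every meta-analysis based on such summaries is less efficient than pooling. We compute the best possible efficiency when there are many cohorts. The lower bounds rest on an entropy inequality for random rotations.
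\end{abstract}

\noindent\textit{Keywords:} Dimension reduction; Fisher information; Meta-analysis; Minimax risk; Probabilistic partial least squares

\section{Introduction}

Partial Least Squares (PLS) \cite{Wold} reduces two data sets on the same subjects together, so that each guides the reduction of the other. In 2018, el Bouhaddani et al.\ \cite{PPLS} gave it a probabilistic formulation, PPLS, whose loadings are identifiable up to sign. They wanted identifiability so that loadings could be compared and combined across studies. They suggested meta-analysis for cohorts whose data cannot be shared, and left integration across studies as a topic for further research.

Two questions arise from this programme. The first is whether the data sets have to be reduced together at all. \'Eti\'evant and Viallon \cite{EV} observed that two separate Principal Component Analyses (PCA) often suffice to estimate the PPLS loadings, and many integration methods start by reducing each data set on its own \cite{AJIVE}. The second is whether cohorts can be combined without pooling their data. In fixed dimension, Lin and Zeng \cite{LZ} showed that meta-analysis loses no efficiency. Both questions ask how much of the information in a data matrix a summary can retain.

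In high dimensions, much is known about particular methods. For two data sets, Keup and Zdeborov\'a \cite{KZ} derived the Bayes-optimal accuracy of joint analysis, which can also be obtained in the framework of Reeves \cite{Reeves}. The threshold of PLS was found in \cite{MZ}, and spectral methods with optimal thresholds in \cite{DHL,YSL}. For several cohorts and one data set, Fan et al.\ \cite{Fan} averaged local principal components. The efficiency gap of that method was studied in \cite{FewRound}. Baharav et al.\ \cite{BNIM} found the optimal weights and the limiting accuracy, and showed that weighted pooling dominates. These results leave open whether the losses are due to a poor choice of summary.

General lower bounds do not decide this. The inequalities in \cite{BGMNW,BHO} concern orders of magnitude, and the Fisher information bound of \cite{BHO} is no restriction here once a summary has of order $p$ bits. Arjevani and Shamir \cite{AS} showed that certain distributed quadratic programs need of order $p^2$ bits in a single round, but their result gives no exact statistical risk.

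In this paper we find the exact asymptotic minimax risk over all summaries whose length is of order strictly between $p$ and $p^2$ bits. This range includes any $o(p)$ vectors of scores, loadings or standard errors stored at fixed precision, whatever method produced them. The main new result is the lower bound. It shows that a cohort gains nothing by reporting more than one suitable vector per loading.

Section \ref{sec:model} presents the model, the main theorem and the optimal estimator. Section \ref{sec:joint} compares joint with separate analysis, and Section \ref{sec:meta} treats meta-analysis. A discussion follows, and the proofs are in the appendices.

\section{Model and estimation}\label{sec:model}

\subsection{The PPLS model for several cohorts}

In the PPLS model, row vectors $x\in\mathbb R^p$ and $y\in\mathbb R^q$ satisfy
\begin{equation}\label{eq:model}
x=tW^\top+e,\qquad y=uC^\top+f,\qquad u=tB+h .
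\end{equation}
The loading matrices $W$ and $C$ have $r$ orthonormal columns, and $B=\diag(b_k)$ with $b_k>0$. The vectors $t,e,f,h$ are independent and centered normal, with positive definite covariance matrices $\diag(\sigma_{t_k}^2)$, $\sigma_e^2I_p$, $\sigma_f^2I_q$ and $\sigma_h^2I_r$. As in \cite{PPLS}, the products $\sigma_{t_k}^2b_k$ are distinct.

There are $M$ independent cohorts. Cohort $m$ has $N_m$ subjects, whose measurements form the rows of its data matrices $X$ and $Y$. The loadings are common to all cohorts. The other parameters may differ between cohorts and are treated as known, so we rescale to $\sigma_e=\sigma_f=1$. The scores $(t_k,u_k)$ of component $k$ then have covariance matrix
\[
K_k=\begin{pmatrix}\sigma_{t_k}^2&\sigma_{t_k}^2b_k\\ \sigma_{t_k}^2b_k&\sigma_{t_k}^2b_k^2+\sigma_h^2\end{pmatrix}.
\]
We let $p\to\infty$ with $r$ and the $K_k$ fixed. In each cohort, $p/N_m$ and $q/N_m$ have finite positive limits.

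\paragraph{Summaries}
Each cohort sends one string of $\ell$ bits to an analyst. The cohort is called \emph{joint} if this summary is a function of $(X,Y)$, and \emph{separate} if it is a function of $X$ alone. For a separate cohort the analyst also receives $Y$ in full. All parties may share a random seed, and computation is unrestricted. In separate cohorts we assume that the $\sigma_{t_k}^2$ are distinct; this is needed only for the upper bounds.

We fix a component $k$ and estimate the $k$th column $w$ of $W$ by a unit vector $\hat w$. Results for $C$ follow by exchanging the two data sets. Since $w$ is identifiable up to sign, we consider the minimax risk
\[
\Risk(\ell)=\inf\,\sup_{W,C}\,\E\{1-(\hat w^\top w)^2\},
\]
where the infimum is over all summaries and estimators. We write $\Risk(\infty)$ for the minimax risk when all data are pooled.

\subsection{The exact risk}

Consider one cohort of size $N$. Put $d=2$ and $K=K_k$ if it is joint, and $d=1$ and $K=\sigma_{t_k}^2$ if it is separate. Write $p_1=p$, $p_2=q$ and $\gamma_j=\lim p_j/N$. For $\rho\in[0,1]^d$, let
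\[
R(\rho)=K-\{K^{-1}+\diag(\rho)\}^{-1}.
\]
From now on, $\rho$ is the largest solution of
\begin{equation}\label{eq:fixed}
\frac{\rho_j}{1-\rho_j}=\frac{R_{jj}(\rho)}{\gamma_j},\qquad j\in\{1,\ldots,d\}.
\end{equation}
These are the state evolution equations of \cite{KZ} for normal priors. The solution is non-zero exactly when the spectral radius $\lambda$ of the matrix $(K_{jl}^2/\gamma_j)$ exceeds one; see Appendix \ref{ap:fixed}. We call $s=\rho_1/(1-\rho_1)$ the \emph{strength} of the cohort. For a separate cohort,
\begin{equation}\label{eq:pca}
s=\frac{\max(K^2/\gamma_1-1,\,0)}{1+K}.
\end{equation}

\begin{theorem}\label{th:main}
Let $M$ be fixed, and let $s_+=s_1+\cdots+s_M$ be the sum of the strengths of the cohorts.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is a constant $c_\varepsilon$ such that, for all large $p$ and all $\ell$,
\[
\Risk(\ell)\ge\frac{1}{1+s_++\varepsilon+c_\varepsilon\,\ell/p^2}.
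\]
This remains true if the analyst is also given $C$, the other columns of $W$ and the latent scores of all subjects.
\item[(ii)] If $\ell/p\to\infty$ and $\ell/p^2\to0$, then $\Risk(\ell)\to1/(1+s_+)$.
\item[(iii)] Suppose that the cohorts have the same variance parameters, and let $s_{\rm pool}$ be the strength of one joint cohort of size $N_1+\cdots+N_M$. If $\ell/p^2\to\infty$, then $\Risk(\ell)$ and $\Risk(\infty)$ both tend to $1/(1+s_{\rm pool})$.
\end{enumerate}
\end{theorem}

The proof is completed in Appendix \ref{ap:proofs}. The limit in (ii) is the same throughout the range of lengths. By (i), any fixed improvement requires of order $p^2$ bits, which is the order of the size of the data.

\subsection{Estimating the loadings}\label{sec:est}

Write $X_1=X$, $X_2=Y$ and $S_{jl}=X_j^\top X_l/N$. For a $d\times d$ matrix $G$, let $G\circ S$ be the matrix with blocks $G_{jl}S_{jl}$. A cohort with positive strength forms
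\begin{equation}\label{eq:H}
H=D-G\circ S,\qquad D=\diag(D_jI_{p_j}),\qquad D_j=p_j/N+K_{jj},\qquad G=K(I+K)^{-1}.
\end{equation}
It takes the eigenvector of $H$ whose eigenvalue is nearest to zero. The first $p$ coordinates, normalized and rounded, are its summary $\hat w_m$. For a separate cohort this is a principal axis of $X$. Matrices of a similar type are used in \cite{KZ,DHL,YSL}. For exceptional parameter values, another component also places an eigenvalue at zero. An arbitrarily small change in $D$ and $G$, given in Appendix \ref{ap:spectral}, removes this coincidence.

The analyst aligns the signs of the $\hat w_m$ with one of them and normalizes
\begin{equation}\label{eq:average}
\sum_{m}\sqrt{s_m(1+s_m)}\;\hat w_m .
\end{equation}
This attains the limit in Theorem \ref{th:main}(ii). When all cohorts are separate, that limit is the one computed in \cite{BNIM} for optimally weighted singular vectors. The theorem shows that no summary of $o(p^2)$ bits improves on it.

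\subsection{The information in a summary}\label{sec:info}

Let $r=1$ and consider one cohort. Let the loading vectors $w_1=w$ and $w_2$ be independent and uniform on their spheres, and let $T$ be the matrix of latent scores. The average Fisher information about $w$ in a summary $Z$ is
\[
J(Z)=\E\,\|\nabla_w\ln P(Z\mid w_1,w_2,T)\|^2,
\]
where the gradient is taken on the sphere.

\begin{theorem}\label{th:info}
For every $\varepsilon>0$ there is a constant $c_\varepsilon$ such that, for all large $p$, every summary $Z$ of $\ell$ bits satisfies
\[
J(Z)\le p^2(s+\varepsilon)+c_\varepsilon\,\ell .
\]
\end{theorem}

The proof is in Appendix \ref{ap:info}. The term $p^2s$ is the information in the eigenvector of $H$. Each further bit adds a bounded amount, whereas the general bound in \cite{BHO} allows an amount of order $N$ per bit. The reason is that the posterior of $w$, apart from that eigenvector, is spread over a number of directions of order $p$. The cohort does not know along which of them it should describe its data.

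\section{Joint versus separate analysis}\label{sec:joint}

For one cohort, Theorem \ref{th:main} and Lemma \ref{lem:fixed} give the following answer to the first question.

\begin{corollary}\label{cor:joint}
Let $M=1$. Suppose that $X$ is reduced to $o(Np)$ bits without the use of $Y$. Then no estimator based on this reduction, on $Y$ and on the true latent scores has smaller limiting maximum risk than PCA of $X$. The minimax risk of joint analysis has a strictly smaller limit whenever
\[
\begin{pmatrix}K_{11}^2/\gamma_1&K_{12}^2/\gamma_1\\ K_{12}^2/\gamma_2&K_{22}^2/\gamma_2\end{pmatrix}
\]
has spectral radius greater than one.
\end{corollary}

Indeed, with $s$ as in \eqref{eq:pca}, $s/(1+s)$ is the limiting squared cosine of PCA \cite{Paul}. Thus, once $X$ has been reduced, the second data set is of no use for its loadings, however informative it is.

The difference can be large. Take $p=N$ and $\sigma_{t_k}^2=1$. Every separate analysis then has limiting squared cosine zero. For joint analysis, \eqref{eq:fixed} gives a squared cosine that tends to $1/2$ as the noise variances $\sigma_f^2$ and $\sigma_h^2$ tend to zero.

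\section{Meta-analysis}\label{sec:meta}

By Lemma \ref{lem:fixed}, the strength per subject increases strictly with the size of a cohort, once it is positive. This answers the second question.

\begin{corollary}
Suppose that $M\ge2$ cohorts have the same variance parameters and that $s_{\rm pool}>0$. Then $s_+<s_{\rm pool}$. Every meta-analysis with summaries of $o(p^2)$ bits has strictly larger limiting maximum risk than the optimal pooled analysis.
\end{corollary}

For a single data set, \eqref{eq:pca} says that the first $p/K^2$ subjects contribute nothing. A pooled analysis loses these subjects once, and a meta-analysis loses them in every cohort. Table \ref{tab} gives an example with two data sets.

\begin{table}[ht]
\centering
\caption{Best limiting squared cosine for four equal cohorts, with $p=q$, $K_{11}=K_{22}=2$ and $K_{12}=1$. The values are computed from \eqref{eq:fixed}; $N$ is the size of one cohort.}\label{tab}
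\begin{tabular}{lcccc}
\toprule
$p/N$&5&4&2&1\\
\midrule
Separate summaries&0&0&0.571&0.800\\
Joint summaries&0&0.209&0.617&0.813\\
Pooled data&0.448&0.521&0.711&0.839\\
\bottomrule
\end{tabular}
\end{table}

The loss persists when there are enough cohorts for consistent estimation.

\begin{theorem}\label{th:many}
Let $M\to\infty$ at any rate as $p\to\infty$. Suppose that all cohorts are joint, with the same size $N$ and the same variance parameters. If $\ell/p\to\infty$ and $\ell/p^2\to0$, then
\[
M\,\Risk(\ell)\to\frac{\gamma_1}{R_{11}(\rho)},\qquad M\,\Risk(\infty)\to\frac{\gamma_1}{R_{11}(1,1)},
\]
where the first limit is infinite if $\rho=0$. The relative efficiency of the best meta-analysis is therefore $R_{11}(\rho)/R_{11}(1,1)<1$.
\end{theorem}

If only $X$ is measured, the same proof with $d=1$ gives the efficiency $\max(1-\gamma_1/K^2,0)$. Both expressions tend to one as the $\gamma_j$ tend to zero, in agreement with \cite{LZ}.

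\section{Discussion}

We obtained the exact accuracy with which PPLS loadings can be estimated from summaries. The results support reducing two data sets together, since no separate reduction that is much smaller than the data reproduces the gain. They also show that loading vectors are the right summaries for a meta-analysis, and that in high dimensions even the best meta-analysis falls short of pooling.

The upper bounds in Theorem \ref{th:main} use the latent scores only through their sample covariance matrix. The theorem is therefore unchanged if the supremum in the risk also runs over all centered score distributions with the given covariance matrix. Normality and isotropy of $e$ and $f$ are used throughout.

The lower bounds also apply when the variance parameters are unknown, but our estimator uses their values. The supremum is over all loadings, so smaller risks may be possible under sparsity. We considered one round of summaries; with further rounds, a cohort could use the findings of the others to decide what to report. Finally, we did not determine the exact risk when $\ell$ is proportional to $p$ or to $p^2$.

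\appendix

\section{The fixed point equations}\label{ap:fixed}

In the appendices, inequalities between vectors are coordinatewise, and $\preceq$ is the positive semidefinite order. Between $d\times d$ matrices, $\circ$ is the entrywise product. Limits of random quantities are in probability, and w.h.p.\ means with probability tending to one. We write $Q=\diag(\rho)$.

Equation \eqref{eq:fixed} reads $\rho=F(\rho)$ with $F_j=R_{jj}/(\gamma_j+R_{jj})$.

\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item[(a)] If $\lambda\le1$, zero is the only fixed point. If $\lambda>1$, there is exactly one other fixed point $\rho$. It is positive, and $F'(\rho)$ has spectral radius less than one.
\item[(b)] Replace $\gamma$ by $\gamma/a$, which multiplies the sample size by $a$. For $a>1/\lambda$, both $\rho$ and $s/a$ increase strictly with $a$. Moreover, $\rho\to0$ as $a\downarrow1/\lambda$, and $\rho_j\to1$ as $a\to\infty$.
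\item[(c)] If $d=2$ and $\lambda>1$, then $\rho_1$ is strictly larger than the solution for $d=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=(K^{-1}+Q)^{-1}$. The function $R_{jj}$ is concave, and $\partial R_{jj}/\partial\rho_l=\Gamma_{jl}^2$. This is positive because $\Gamma_{12}=K_{12}/\det(I+KQ)$. Hence $F$ is strictly increasing, $F(0)=0$, and $F$ is strictly concave along rays from zero. For non-zero $y\ge0$ and $0<a<1$ it follows that
\[
F(ay)>aF(y),\qquad F'(y)y<F(y)<F'(0)y .
\]
A non-zero fixed point $\rho$ is therefore positive and satisfies $F'(\rho)\rho<\rho<F'(0)\rho$. By the Perron--Frobenius theorem, the spectral radius of $F'(\rho)$ is less than one, and that of $F'(0)=(K_{jl}^2/\gamma_j)$ is greater than one. Conversely, if $\lambda>1$, iterating $F$ from a small multiple of the Perron vector of $F'(0)$ gives an increasing sequence and hence a positive fixed point.

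Next, if $0\le y\le F(y)$, $y'>0$ and $F(y')\le y'$, then $y\le y'$. Otherwise the largest $a$ with $ay\le y'$ lies in $(0,1)$, and $y'\ge F(ay)>ay$ is a contradiction. This comparison gives uniqueness.

It also gives monotonicity in (b), because $F$ increases strictly with the sample size and $s/a=R_{11}(\rho)/\gamma_1$. The limit as $a\downarrow1/\lambda$ is a fixed point at the threshold, so it is zero. The limit as $a\to\infty$ follows from \eqref{eq:fixed}. For (c), the map for $d=1$ is $F_1(\cdot,0)$. Since $F_1(\rho_1,0)<\rho_1$, the comparison applies and equality is excluded.
\end{proof}

\section{The spectral estimator}\label{ap:spectral}

Call a positive vector $g\in\mathbb R^d$ and a positive definite matrix $\Gamma$ an \emph{admissible pair} if the matrix $(g_j^2\Gamma_{jl}^2\gamma_l)$ has spectral radius less than one. Such a pair defines $D$ and $G$ by
\begin{equation}\label{eq:DG}
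D_j=1/g_j+\Gamma_{jj},\qquad G^{-1}=\Gamma^{-1}+\diag(\gamma_jg_j).
\end{equation}
The next lemma concerns pure noise. Its first part is a bound of the type found by Lehner \cite{Lehner}; Gaussian comparison was used for a similar purpose in \cite{DHL}.

\begin{lemma}\label{lem:noise}
Let $(g,\Gamma)$ be admissible. Let $E_j$ be independent $N\times n_j$ standard normal matrices with $n_j/N\to\gamma_j$, and put
\[
A=N^{-1/2}\diag(E_1,\ldots,E_d),\qquad
\cL=\begin{pmatrix}G^{-1}\otimes I_N&-A\\-A^\top&\diag(D_jI_{n_j})\end{pmatrix}.
\]
There is $\kappa>0$ such that $\cL\succeq\kappa I$ w.h.p. Let $\cM=(\cM_{jl})$ be the upper left $dN\times dN$ block of $\cL^{-1}$. If $b,b'\in\mathbb R^N$ are independent of $A$ and their norms are bounded in probability, then $b^\top\cM_{jl}b'-\Gamma_{jl}\,b^\top b'\to0$.
\end{lemma}

\begin{proof}
Put $\tilde\Gamma(x)=\{G^{-1}-\diag(\gamma_jx_j)\}^{-1}$ and $\Phi_j(x)=1/\{D_j-\tilde\Gamma_{jj}(x)\}$. The map $\Phi$ is increasing and convex on a neighborhood of the box $[0,g]$. It fixes $g$, and $\Phi'(g)=(g_j^2\Gamma_{jl}^2\gamma_l)$. By admissibility, $\{I-\Phi'(g)\}^{-1}$ has non-negative entries. For small $\varepsilon>0$, the vector $g'=g+\varepsilon\{I-\Phi'(g)\}^{-1}\mathbf 1$ satisfies $\Phi(g')<g'$. Taking $\Gamma'$ slightly larger than $\tilde\Gamma(g')$, we get
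\begin{equation}\label{eq:strict}
G^{-1}\succ\Gamma'^{-1}+\diag(\gamma_jg_j'),\qquad D_j>1/g_j'+\Gamma'_{jj}.
\end{equation}

The negative of the least eigenvalue of $\cL$ is the maximum over unit vectors $(a,y)$ of
\[
2N^{-1/2}\sum_ja_j^\top E_jy_j-a^\top(G^{-1}\otimes I)a-\sum_jD_j\|y_j\|^2 .
\]
Take independent standard normal scalars $\zeta_j$ and vectors $u_j,h_j$. The processes
\[
a_j^\top E_jy_j+\|a_j\|\|y_j\|\zeta_j\qquad\text{and}\qquad\|y_j\|a_j^\top u_j+\|a_j\|y_j^\top h_j
\]
have equal variances, and the first has the larger covariances. By Slepian's inequality \cite{Gordon}, substituting the second for the first makes the maximum stochastically larger. The terms with $\zeta_j$ are negligible. Further,
\begin{align*}
2N^{-1/2}\sum_j\|y_j\|a_j^\top u_j&\le a^\top(\Gamma'^{-1}\otimes I)a+\sum_{j,l}\Gamma'_{jl}\|y_j\|\|y_l\|\,u_j^\top u_l/N,\\
2N^{-1/2}\|a_j\|y_j^\top h_j&\le\|y_j\|^2/g_j'+g_j'\|a_j\|^2\|h_j\|^2/N .
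\end{align*}
Here $(u_j^\top u_l/N)\to I$ and $\|h_j\|^2/N\to\gamma_j$, so \eqref{eq:strict} proves the first claim.

Now replace $A$ by $\tau A$ with $\tau\in[0,1]$. By convexity, the bound $\cL\succeq\kappa I$ persists, and it passes to principal submatrices. Let $\Gamma_N(\tau)=(\tr\,\cM_{jl}/N)$. Let $g_N(\tau)$ contain the normalized traces of the last $d$ diagonal blocks of $\cL^{-1}$.

Apply the Schur complement formula to one column of $E_j$, and to the $d$ rows belonging to one subject. Each resulting Gaussian quadratic form involves an independent matrix of norm at most $1/\kappa$. It concentrates around its trace, uniformly over rows and columns, by the Hanson--Wright inequality. Deleting these rows and columns changes normalized traces by $O(1/N)$. Hence
\[
1/g_{N,j}=D_j-\tau^2\Gamma_{N,jj}+o(1),\qquad\Gamma_N^{-1}=G^{-1}-\tau^2\diag(\gamma_jg_{N,j})+o(1).
\]
The errors are uniform in $\tau$, since all terms are Lipschitz in $\tau$.

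We have $g_N(0)<g'$. As long as $g_N(\tau)\le g'$, these equations give $g_N(\tau)\le\Phi(g')+o(1)<g'$. By continuity, $g_N(1)\le g'$ w.h.p. On the other hand, convexity gives
\[
g_N(1)=\Phi\{g_N(1)\}+o(1)\ge g+\Phi'(g)\{g_N(1)-g\}+o(1),
\]
so $g_N(1)\ge g-o(1)$. As $\varepsilon$ is arbitrary, $g_N(1)\to g$ and $\Gamma_N(1)\to\Gamma$.

Finally, the law of $\cM_{jl}$ is unchanged by conjugation with a uniform orthogonal matrix. Over this rotation, $b^\top\cM_{jl}b'$ has mean $b^\top b'\,\tr\,\cM_{jl}/N$ and variance $O(1/N)$.
\end{proof}

For an admissible pair and small $z\in\mathbb R^d$, the implicit function theorem gives an admissible pair $(g^z,\Gamma^z)$ that solves \eqref{eq:DG} with $D_j-z_j$ in place of $D_j$. It is smooth in $z$ and in the original pair. Put
\[
\Omega_k(z)=\diag(1/g_j^z)-\Gamma^z\circ K_k ,
\]
where $K_k$ stands for $\sigma_{t_k}^2$ if $d=1$. Let $W_1=W$ and $W_2=C$, with columns $w_{jk}$.

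\begin{lemma}\label{lem:vector}
Let $H=D-G\circ S$, where $G$ is given by \eqref{eq:DG} and the $D_j$ converge to the values in \eqref{eq:DG}. Suppose that the kernel of $\Omega_k(0)$ is spanned by one vector $\alpha\neq0$, and that $\Omega_{k'}(0)$ is invertible for $k'\ne k$. Then, for some $\kappa>0$, w.h.p.\ $H$ has exactly one eigenvalue in $[-\kappa,\kappa]$, and this eigenvalue tends to zero. Its eigenvector $v=(v_j)$ can be scaled so that
\[
v_j^\top w_{jk}\to\alpha_j,\qquad v_j^\top w_{jk'}\to0\quad(k'\ne k),\qquad\|v_j\|^2\to-\alpha^\top\frac{\partial\Omega_k}{\partial z_j}(0)\,\alpha .
\]
\end{lemma}

\begin{proof}
Describe $v_j$ by $x_j=W_j^\top v_j$ and by its coordinates $y_j$ orthogonal to $W_j$. In those orthogonal directions, $X_j$ is a standard normal matrix $E_j$, independent of the scores and of the $X_lW_l$. With $b_j=N^{-1/2}X_jW_jx_j$,
\[
v^\top Hv-\sum_jz_j\|v_j\|^2=\sum_j(D_j-z_j)(\|x_j\|^2+\|y_j\|^2)+\min_a\{a^\top(G^{-1}\otimes I)a-2a^\top(b+Ay)\}.
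\]
By Lemma \ref{lem:noise}, w.h.p.\ we can minimize jointly over $(a,y)$ for all small $z$. Let $\cM^z$ be the matrix $\cM$ for $D_j-z_j$. The minimum and the minimizer satisfy
\begin{equation}\label{eq:schur}
x^\top\hat\Omega(z)x:=\sum_j(D_j-z_j)\|x_j\|^2-b^\top\cM^zb,\qquad Ay=\{(G^{-1}\otimes I)\cM^z-I\}b .
\end{equation}
The inner product of $X_jw_{jk}$ and $X_lw_{lk'}$, divided by $N$, tends to $(I+K_k)_{jl}$ if $k=k'$ and to zero otherwise. So Lemma \ref{lem:noise} gives $\hat\Omega(z)\to\bigoplus_{k'}\Omega_{k'}(z)$. For each $x$, the function $x^\top\hat\Omega(z)x$ is concave in $z$. The convergence is therefore locally uniform and extends to first derivatives. The derivative in $z_j$ equals $-\|v_j\|^2$ at the minimizer.

Since $\hat\Omega(\mu\mathbf 1)$ is a Schur complement of $H-\mu I$, their kernels correspond through the minimizer. The ordered eigenvalues of $\hat\Omega(\mu\mathbf 1)$ decrease in $\mu$ at rate at least one. For small $\kappa$, w.h.p.\ exactly one of them vanishes on $[-\kappa,\kappa]$. It does so once, at a point tending to zero. The kernel vector converges to that of the limit, and the three limits follow.
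\end{proof}

\paragraph{The choice in \eqref{eq:H}}
Let $\lambda>1$, and take $g_j=(1-\rho_j)/\gamma_j$ and $\Gamma=(K^{-1}+Q)^{-1}$. The matrix $(g_j^2\Gamma_{jl}^2\gamma_l)$ is similar to $F'(\rho)$, so this pair is admissible. With $R=R(\rho)$ we have
\begin{equation}\label{eq:ident}
\Gamma QK=\Gamma(Q+QKQ)\Gamma=R,\qquad R_{jj}=\rho_j/g_j .
\end{equation}
Thus \eqref{eq:DG} gives $D_j=\gamma_j+K_{jj}$ and $G^{-1}=K^{-1}+I$, as in \eqref{eq:H}. Also $\Omega_k(0)\rho=0$. The kernel is one-dimensional, because for $d=2$ the off-diagonal entry is non-zero. We take $\alpha=\rho$.

Let a dot denote a derivative at $z=0$. From \eqref{eq:DG}, $\dot z_j=\dot g_j/g_j^2-\dot\Gamma_{jj}$ and $\dot\Gamma=\Gamma\,\diag(\gamma_j\dot g_j)\,\Gamma$. By \eqref{eq:ident},
\begin{align*}
-\rho^\top\dot\Omega_k\rho-\sum_j\rho_j\dot z_j&=\tr\{(Q+QKQ)\dot\Gamma\}-\sum_j\rho_j(1-\rho_j)\dot g_j/g_j^2\\
&=\sum_j\gamma_j\dot g_j(R_{jj}-\rho_j/g_j)=0 .
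\end{align*}
Whenever Lemma \ref{lem:vector} applies, in particular for $r=1$, we conclude that
\begin{equation}\label{eq:overlap}
v_j^\top w_{jk}\to\rho_j,\qquad\|v_j\|^2\to\rho_j .
\end{equation}
So the squared cosine between $v_1$ and $w$ tends to $\rho_1$.

For $r=1$ we need one more limit. Let $t_1\in\mathbb R^N$ be the scores underlying $X_1$. By \eqref{eq:schur}, Lemma \ref{lem:noise} and the identity $G^{-1}\Gamma-I=(I-Q)\Gamma$,
\begin{equation}\label{eq:scorelimit}
N^{-1}t_1^\top X_1(I-ww^\top)v_1\to(1-\rho_1)(\Gamma QK)_{11}=\gamma_1\rho_1 .
\end{equation}

\paragraph{Separating the components}
For $d=1$, the number $\Omega_{k'}(0)=\Gamma(\sigma_{t_k}^2-\sigma_{t_{k'}}^2)$ is non-zero for $k'\ne k$. For $d=2$, vary $\Gamma_{11}$ and $\Gamma_{22}$, and adjust $g$ so that $\Omega_k(0)$ is unchanged. Then $\det\Omega_{k'}(0)$ is a polynomial in $(\Gamma_{11},\Gamma_{22})$ with constant term $\Gamma_{12}^2(K_{k,12}^2-K_{k',12}^2)\ne0$. Hence Lemma \ref{lem:vector} applies to admissible pairs arbitrarily close to the one above. By continuity, their limiting squared cosines are arbitrarily close to $\rho_1$.

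\section{The information in a summary}\label{ap:info}

We write $\MI$ for mutual information and $P_{\cF}$ for the orthogonal projection on a subspace $\cF$. The first lemma is a version, for random subspaces, of the Brascamp--Lieb inequality on the rotation group \cite{BCLM}. Its proof is the heat flow argument of \cite{CLL,BCLM}.

\begin{lemma}\label{lem:entropy}
Let $U=(U_i)$ be uniform on a finite product of groups $SO(n_i)$, and let $Z$ take finitely many values. Let $\cF=(\cF_i)$ be random subspaces, independent of $(U,Z)$, with $\E P_{\cF_i}\preceq\beta I$ for all $i$. Let $U_{\cF}$ be the tuple of restrictions of the $U_i$ to the $\cF_i$. Then
\[
\MI(Z;U_{\cF}\mid\cF)\le2\beta\,\MI(Z;U).
\]
\end{lemma}

\begin{proof}
For a density $f$ on the group, let $f_{\cF}(U)=\int f(Uh)\,dh$, where $h$ is uniform on the subgroup fixing each $\cF_i$ pointwise. This is the density of $U_{\cF}$. The conditional densities of $U$ given $Z$ are bounded, so it suffices to prove for bounded $f$ that
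\begin{equation}\label{eq:BL}
\E\int f_{\cF}\ln f_{\cF}\le2\beta\int f\ln f .
\end{equation}

First let $f$ be smooth and positive. Define $\nabla f(U)$ as a tuple of skew-symmetric matrices by differentiating $f(Ue^{A})$ at $A=0$, using the Frobenius inner product. The projection orthogonal to the Lie algebra of the subgroup is $\Pi A=A-(I-P)A(I-P)$, with $P=P_{\cF_i}$ in factor $i$. It commutes with conjugation by $h$, and
\[
\|\Pi A\|^2=2\|PA\|^2-\|PAP\|^2\le2\,\tr(A^\top PA).
\]
Since $f_{\cF}$ is invariant under the subgroup, $\nabla f_{\cF}(U)=\int h\{\Pi\nabla f(Uh)\}h^{-1}dh$. The Cauchy--Schwarz inequality gives
\[
\E\int\frac{\|\nabla f_{\cF}\|^2}{f_{\cF}}\le\E\int\frac{\|\Pi\nabla f\|^2}{f}\le2\beta\int\frac{\|\nabla f\|^2}{f}.
\]

For bounded $f$, let $f_\tau$ be its heat flow, which is smooth and positive for $\tau>0$. The flow commutes with $f\mapsto f_{\cF}$ because the metric is bi-invariant. The group is compact and connected, so $\int f\ln f=\int_0^\infty\!\int\|\nabla f_\tau\|^2/f_\tau\,d\tau$. Integrating the last display over $\tau$ proves \eqref{eq:BL}.
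\end{proof}

We now work in the setting of Section \ref{sec:info} and assume $\lambda>1$. Write $\mathbf X=(X_j)$, $\theta=(w_j)$ and $T=(t_j)$ for $j\le d$, so that $X_j=t_jw_j^\top+\text{noise}$. If $d=1$, the loadings and scores of $Y$ do not affect the conditional law of $Z$ and are dropped.

Let $\mathcal A$ be the event that $\|X_j\|\le c\sqrt N$ for all $j$, that the matrix $H$ of \eqref{eq:H} has exactly one eigenvalue in $[-\kappa,\kappa]$, and that its eigenvector $v$ has non-zero blocks. For suitable constants $c$ and $\kappa$, this event holds w.h.p. The symbol $\lesssim$ hides constants that depend only on $K$ and $\gamma$.

\begin{lemma}\label{lem:spread}
There is a function $\beta=\beta(\mathbf X)\ge1/N$ with $\E\beta\lesssim1/N$ such that, on $\mathcal A$,
\[
\E\{(y^\top\theta)^2\mid\mathbf X\}\lesssim\beta\|y\|^2\qquad\text{for all }y\perp v .
\]
\end{lemma}

\begin{proof}
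The posterior density of $\theta$ on the product of spheres is proportional to $\exp\{N\theta^\top(G\circ S)\theta/2\}$. Put
\[
\delta_j=w_j^\top\{(G\circ S)\theta\}_j-K_{jj}-1/N,\qquad\beta=1/N+\E\Big(\sum_j\delta_j^2\Bigm|\mathbf X\Big).
\]
Given $\theta$, the first term of $\delta_j$ is an average of $N$ independent variables with mean $\{G(I+K)\}_{jj}=K_{jj}$ and bounded variance. So $\E\beta\lesssim1/N$.

For a smooth vector field $\varphi=(\varphi_j)$, the tangential part of $\varphi_j$ has divergence
\[
\tr\{(I-w_jw_j^\top)\,\partial\varphi_j/\partial w_j\}-(p_j-1)w_j^\top\varphi_j
\]
on the $j$th sphere. Choose $y'\perp v$ with $Hy'=y$, so that $\|y'\|\le\|y\|/\kappa$, and take $\varphi=(y^\top\theta)y'$. Integration by parts under the posterior gives
\[
\E\Big\{\sum_jy_j^\top(I-w_jw_j^\top)y_j'\Bigm|\mathbf X\Big\}
=N\,\E\Big\{(y^\top\theta)^2+(y^\top\theta)\sum_j\delta_j\,w_j^\top y_j'\Bigm|\mathbf X\Big\}.
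\]
Writing $a=\E\{(y^\top\theta)^2\mid\mathbf X\}$, we get $a\le\|y\|^2/(\kappa N)+\sqrt{a\beta}\,\|y\|/\kappa$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:info}]
By conditioning on the seed, we may take $Z$ to be a function of $\mathbf X$. We may also assume $\lambda>1$. Otherwise, add subjects that the summary ignores. This leaves $J(Z)$ unchanged, and by Lemma \ref{lem:fixed}(b) it can make the strength positive and arbitrarily small.

The gradient in $w_1$ of the log density of $\mathbf X$ given $(\theta,T)$ is $\xi=(I-w_1w_1^\top)X_1^\top t_1$. Therefore
\[
J(Z)=\E\,\|\E(\xi\mid Z,\theta,T)\|^2 .
\]
Given $(\theta,T)$, the vector $\xi$ is centered normal with covariance matrix $\|t_1\|^2(I-w_1w_1^\top)$. Thus $\|\xi\|^2/p^2\to K_{11}/\gamma_1$ and $\E\|\xi\|^4\lesssim p^4$.

\emph{Step 1: a random rotation.}
On $\mathcal A$, let $\cV_j$ be the span of $v_j$, and let $\cV_0\subset\mathbb R^N$ be the span of the vectors $X_jv_j$. Off $\mathcal A$, let all these spaces be zero. A tuple $O=(O_0,\ldots,O_d)$ of orthogonal matrices acts on $\omega=(\mathbf X,\theta,T)$ by
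\[
X_j\mapsto O_0X_jO_j^\top,\qquad w_j\mapsto O_jw_j,\qquad t_j\mapsto O_0t_j .
\]
This action preserves the law of $\omega$ and maps $\cV_i$ to $O_i\cV_i$.

Given $\omega$, draw independent uniform rotations $U_i$ of $\cV_i^\perp$, extended by the identity on $\cV_i$. Then $U\omega$ has the law of $\omega$. To see this, note that $(O\omega,OUO^{-1})$ has the law of $(\omega,U)$ for each fixed $O$. Hence $OU\omega$ has the law of $U\omega$. If $O$ is taken uniform and independent, then $OU$ is uniform and independent of $\omega$, so $OU\omega$ also has the law of $\omega$.

We may therefore compute $Z$ from the rotated data $U\mathbf X$. Let $\cH$ be generated by $\omega$, $U\theta$ and $UT$. Split $\xi=\xi'+\xi''$, where $\xi'$ is the projection on the span of $\cV_1$ and $w_1$. The vector $U_1\xi'$ is $\cH$-measurable and orthogonal to $U_1\xi''$. By Jensen's inequality,
\begin{equation}\label{eq:split}
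J(Z)\le\E\,\|\E(U_1\xi\mid Z,\cH)\|^2=\E\|\xi'\|^2+\E\,\|\E(U_1\xi''\mid Z,\cH)\|^2 .
\end{equation}
By \eqref{eq:overlap} and \eqref{eq:scorelimit},
\[
\frac{\|\xi'\|^2}{p^2}=\frac{(\xi^\top v_1)^2}{p^2\|(I-w_1w_1^\top)v_1\|^2}\to\frac{\rho_1^2}{\rho_1-\rho_1^2}=s .
\]
The fourth moment bound now gives $\E\|\xi'\|^2=p^2\{s+o(1)\}$. Also $\|\xi''\|^2/p^2\to(K_{11}-R_{11})/\gamma_1>0$.

\emph{Step 2: the remaining directions are spread out.}
Let $w_j^\perp$ and $T^\perp$ be the projections of $w_j$ and of the columns of $T$ on $\cV_j^\perp$ and $\cV_0^\perp$. Given $(\mathbf X,\theta)$,
\begin{equation}\label{eq:scores}
t_j=\sum_lG_{jl}X_lw_l+\nu_j,
\end{equation}
where the rows of $(\nu_1,\ldots,\nu_d)$ are independent $\mathcal N(0,G)$ vectors. Let $\mathcal B$ be the part of $\mathcal A$ on which
\[
\|w_j^\perp\|\ge1/c,\qquad\|\xi''\|\ge N/c,\qquad\|T\|\le c\sqrt N,\qquad(T^\perp)^\top T^\perp\succeq(N/c)I .
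\]
For large $c$, this event holds w.h.p. The first condition follows from \eqref{eq:overlap}. For the last, project \eqref{eq:scores} orthogonally to $\cV_0$ and to the $X_lw_l$, which removes at most $2d$ dimensions.

On $\mathcal B$, let $\cF_0$ be the column space of $T^\perp$. Let $\cF_1$ be the span of the orthogonal vectors $w_1^\perp$ and $\xi''$, and, if $d=2$, let $\cF_2$ be the span of $w_2^\perp$. Off $\mathcal B$, let these spaces be zero. We claim that
\begin{equation}\label{eq:proj}
\|\E(P_{\cF_i}\mid\mathbf X)\|\lesssim\beta\qquad\text{for all }i .
\end{equation}
It suffices to bound conditional second moments along unit vectors $y$.
\begin{itemize}
\item If $y\perp\cV_j$, Lemma \ref{lem:spread} bounds the second moment of $y^\top w_j$ by a multiple of $\beta$.
\item If $y\perp\cV_0$, then $X_l^\top y\perp v_l$ for each $l$. By \eqref{eq:scores} and Lemma \ref{lem:spread}, the second moment of $y^\top t_j$ is $\lesssim N\beta$.
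\item If $y\perp\cV_1$, extend it by zeros to a vector $\tilde y\perp v$. By \eqref{eq:scores},
\[
y^\top X_1^\top t_1=N\theta^\top(G\circ S)\tilde y+(X_1y)^\top\nu_1 .
\]
The vector $(G\circ S)\tilde y=D_1\tilde y-H\tilde y$ is bounded and orthogonal to $v$. So the second moment is $\lesssim N^2\beta$. On $\mathcal B$ we have $y^\top\xi''=y^\top X_1^\top t_1-\zeta\,y^\top w_1$ with $|\zeta|\lesssim N$. Hence the second moment of $y^\top\xi''\,1_{\mathcal B}$ is also $\lesssim N^2\beta$.
\end{itemize}
Dividing by the lower bounds that define $\mathcal B$ proves \eqref{eq:proj}.

\emph{Step 3: the entropy bound.}
Given $\mathbf X$, the pair $(\theta,T)$ is independent of $(U,Z)$, and the entropy of $Z$ is at most $\ell\ln2$. Lemma \ref{lem:entropy} and \eqref{eq:proj} give
\[
\MI(Z;U_{\cF}\mid\omega)\lesssim\ell\,\E\beta\lesssim\ell/N .
\]
On $\mathcal B$ and given $\cH$, the vector $\eta=U_1\xi''/\|\xi''\|$ is uniform on the unit sphere of a space of dimension $n=p-2$. A uniform unit vector satisfies $\E\exp(y^\top\eta)\le\exp\{\|y\|^2/(2n)\}$. By the variational formula for relative entropy, a law on this sphere with mean $\mu$ has relative entropy at least $n\|\mu\|^2/2$.

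On $\mathcal B$, the variables $\eta$, $U\theta$ and $UT$ are functions of $\omega$ and $U_{\cF}$. The chain rule for mutual information therefore yields
\[
\E\{1_{\mathcal B}\,\|\E(\eta\mid Z,\cH)\|^2\}\le\frac2n\,\MI(Z;U_{\cF}\mid\omega)\lesssim\frac{\ell}{N^2}.
\]
Since $\|\xi''\|\lesssim N$ on $\mathcal B$, this event contributes $O(\ell)$ to the last term of \eqref{eq:split}. Its complement contributes at most $\E(\|\xi\|^21_{\mathcal B^c})=o(p^2)$. None of these bounds depends on the choice of summary.
\end{proof}

\section{Minimax risks}\label{ap:proofs}

The following is an inequality of van Trees type \cite{GL}, adapted to a loss that ignores the sign.

\begin{lemma}\label{lem:vt}
Let $w$ be uniform on the unit sphere of $\mathbb R^n$. Suppose that the observations have a smooth positive likelihood, with average Fisher information $J$. Then every unit vector estimator satisfies
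\[
\E\{1-(\hat w^\top w)^2\}\ge\frac{1-2/n}{1+J/n^2}.
\]
\end{lemma}

\begin{proof}
Put $\psi=(\hat w^\top w)^2$ and $a=\E\psi$. As a function of $w$ on the sphere, $\psi$ has Laplacian $2-2n\psi$ and squared gradient $4\psi(1-\psi)$. Integration by parts under the posterior, followed by the Cauchy--Schwarz and Jensen inequalities, gives
\[
(na-1)^2\le J\,\E\{\psi(1-\psi)\}\le J\,a(1-a).
\]
Hence $a-2/n\le(1-a)J/n^2$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) Give $W$ and $C$ independent uniform priors. Condition on the seed, on their columns other than the $k$th, on the scores of those components, and on the projections of all data on those columns. What remains is the model with $r=1$, in dimensions $n=p-r+1$ and $q-r+1$, with independent uniform loadings. Each summary is a function of the remaining data of its cohort. Projecting $\hat w$ on the remaining directions and normalizing it can only reduce the loss.

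Reveal the last column of $C$ and the remaining scores to the analyst. They are independent of $w$. Given these and $w$, the summaries are independent, and the matrices $Y$ of separate cohorts carry no further information. So the Fisher informations of the summaries add up. By Theorem \ref{th:info}, the total is at most $n^2(s_++M\varepsilon)+c_\varepsilon\ell$. Lemma \ref{lem:vt} gives the claim after renaming the constants.

(ii) Only the upper bound remains, and it is trivial if $s_+=0$. The unit sphere has a $\delta$-net of at most $(3/\delta)^p$ points. Since $\ell/p\to\infty$, rounding is negligible. Before rounding, the procedure of Section \ref{sec:est} is equivariant, so its risk does not depend on $(W,C)$.

Let $a_m=s_m/(1+s_m)$. By Appendix \ref{ap:spectral}, up to an arbitrarily small error,
\[
\pm\hat w_m=\sqrt{a_m}\,w+\sqrt{1-a_m}\,\eta_m ,
\]
where $\eta_m$ is a unit vector orthogonal to the columns of $W$. By invariance, the lines spanned by the $\eta_m$ are independent and uniform in that complement. Their inner products therefore tend to zero, and the signs are aligned correctly w.h.p.

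The weights in \eqref{eq:average} equal $\sqrt{a_m}/(1-a_m)$. In the limit, the sum has coefficient $\pm s_+$ along $w$ and a remainder of squared norm $s_+$. Its squared cosine with $w$ thus tends to $s_+/(1+s_+)$.

(iii) Regard the pooled data as one joint cohort. Any estimator computed from them can itself be sent in $\lceil p^{3/2}\rceil$ bits with negligible error. So (i) gives $\liminf\Risk(\infty)\ge1/(1+s_{\rm pool})$.

Conversely, the $N\times p_j$ matrices of operator norm at most $c\sqrt N$ have a $\delta\sqrt N$-net in that norm with at most $(3c/\delta)^{Np_j}$ points. If $\ell/p^2\to\infty$, the analyst can thus recover the pooled matrix $H$ with error $o(1)$ in operator norm. Its eigenvalue near zero is isolated by Lemma \ref{lem:vector}, so the eigenvector changes by $o(1)$. Together with $\Risk(\infty)\le\Risk(\ell)$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:many}]
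The bound in Theorem \ref{th:info} holds for each cohort, whatever $M$ is. The proof of Theorem \ref{th:main}(i) therefore gives
\[
\Risk(\ell)\ge\frac{1-o(1)}{1+M\{s+o(1)\}},\qquad s=R_{11}(\rho)/\gamma_1 .
\]
This settles the first limit if $s=0$.

For $s>0$, let each cohort round with an independently rotated net, which preserves equivariance in law. The analyst takes the leading eigenvector $\hat w$ of $\bar P=M^{-1}\sum_m\hat w_m\hat w_m^\top$. Let $a$ be the limiting squared cosine of $\hat w_m$, which is arbitrarily close to $\rho_1$.

The law of $\hat w_m\hat w_m^\top$ is invariant under reflection along any column of $W$ and under rotations of their orthogonal complement. Hence $w$ is an exact eigenvector of $\E\bar P$, with eigenvalue $a+o(1)$. By Lemma \ref{lem:vector}, all other eigenvalues are $o(1)$. On the event $\|\bar P-\E\bar P\|\le\delta$, with $\delta$ small, the eigenvector equation gives
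\[
1-(\hat w^\top w)^2\le\frac{\|(I-ww^\top)\bar Pw\|^2}{\{a-2\delta-o(1)\}^2}.
\]
The numerator has expectation $\{a(1-a)+o(1)\}/M$. The event fails with probability $O(M^{-2})$, by the fourth moment bound for averages of independent matrices of bounded Frobenius norm. Letting $\delta\to0$ and $a\to\rho_1$ gives $M\Risk(\ell)\to1/s$.

For pooled data, reduce to $r=1$ as before, but do not reveal the scores. The gradient of the log likelihood of one subject is $(I-ww^\top)x^\top(G_{11}\,xw_1+G_{12}\,yw_2)$. Its expected squared norm is
\[
(n-1)\{G(I+K)G\}_{11}=(n-1)R_{11}(1,1).
\]
Lemma \ref{lem:vt} gives $\liminf M\Risk(\infty)\ge\gamma_1/R_{11}(1,1)$. For the reverse inequality, merge the cohorts into groups of a fixed size $b$ and apply the first limit to the groups. This gives $\limsup M\Risk(\infty)\le\gamma_1/R_{11}(\rho^{(b)})$, where $\rho^{(b)}$ solves \eqref{eq:fixed} for $\gamma/b$. By Lemma \ref{lem:fixed}(b), $\rho^{(b)}\to(1,1)$ as $b\to\infty$.
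\end{proof}

\end{document}
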